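# What steps can present: a sharp form of the Steps-and-Traces theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rot, Jacobs and Levy obtain coalgebraic trace semantics by transporting a final coalgebra along a right adjoint equipped with a "step". The resulting algebra is corecursive, and completely iterative when coproducts exist. We show that, when pushouts exist, it has a strictly stronger unique-solution property. We also prove the converse, so the conclusion cannot be strengthened further. Over sets we determine exactly which algebras arise under each of four colimit hypotheses. It follows that Eilenberg–Moore and logical trace algebras have the same subalgebras for accessible functors, while the Kleisli approach can express semantics that neither can. Finally, under the standard hypotheses of Kleisli trace semantics, we give a necessary and sufficient condition for the Kleisli-to-Eilenberg–Moore comparison map to be monic. This answers a question of Rot, Jacobs and Levy.

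## 1. Introduction

### 1.1 Known results

Fix a functor $H\colon\mathcal C\to\mathcal C$. An algebra $a\colon HA\to A$ is:

- *corecursive* if for every $c\colon X\to HX$ there is a unique $f\colon X\to A$ with $f=a\cdot Hf\cdot c$;
- *completely iterative* if for every $c\colon X\to A+HX$ there is a unique $f\colon X\to A$ with $f=[\mathrm{id},a\cdot Hf]\cdot c$.

A *step* consists of a functor $G\colon\mathcal D\to\mathcal C$ with a left adjoint $F$, a functor $L\colon\mathcal D\to\mathcal D$, and a natural transformation $\rho\colon HG\Rightarrow GL$. It sends an $L$-algebra $(Z,b)$ to the $H$-algebra $G_\rho(Z,b)=(GZ,\,Gb\cdot\rho_Z)$.

We say that $(A,a)$ is **presented over $\mathcal D$** if it is isomorphic to $G_\rho(Z,\zeta^{-1})$ for some such step and a final $L$-coalgebra $(Z,\zeta)$. The main theorem of Rot, Jacobs and Levy reads as follows.

**Theorem 0** ([RJL, §§2, 8]). *Every presented algebra is corecursive. If $\mathcal C$ and $\mathcal D$ have binary coproducts, it is completely iterative.*

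It rests on results of Capretta, Uustalu and Vene [CUV06], Milius [Mil], and Hinze, Wu and Gibbons [HWG]. Coproducts in $\mathcal D$ are implicit in [RJL], whose proof uses complete iterativity in $\mathcal D$. To my knowledge this is the strongest general statement known about presented algebras, and no converse has been given.

Rot, Jacobs and Levy show that the approaches to trace semantics of [JSS, KR, HJS] are presentations of the following three kinds.

- **Eilenberg–Moore:** $G\colon\mathrm{EM}(T)\to\mathcal C$ is the forgetful functor, and $L$ lifts a functor $B$ that has a final coalgebra. That coalgebra lifts to a final $L$-coalgebra [RJL, §3].
- **Logical:** $\mathcal D=\mathcal E^{\mathrm{op}}$, so that $Z$ is an initial algebra of formulas in $\mathcal E$.
- **Kleisli:** $F\dashv G$ is the Kleisli adjunction of a monad $T$, the functor $L$ extends a functor $S$ on $\mathcal C$, and the final $L$-coalgebra is the inverse of the initial $S$-algebra.

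They also construct a comparison map $\bar k$ from Kleisli semantics to each of the other two. They ask for a reasonable condition making it monic [RJL, §§7.2–7.3]. Jacobs, Silva and Sokolova [JSS] had checked monicity in examples.

### 1.2 New results

Suppose $\mathcal C$ has pushouts, and let $(A,a)$ be an algebra. For $e\colon A\to X$, let $P_e$ be the pushout of $He$ and $a$, with maps
$$r_e\colon HX\to P_e,\qquad i_e\colon A\to P_e,\qquad r_e\cdot He=i_e\cdot a .$$
Each retraction $f$ of $e$ (that is, $f\cdot e=\mathrm{id}$) induces $f^*\colon P_e\to A$ with $f^*\cdot r_e=a\cdot Hf$ and $f^*\cdot i_e=\mathrm{id}$.

**Definition.** A *system* is a pair of maps $e\colon A\to X$ and $c\colon X\to P_e$ with $c\cdot e=i_e$. A *solution* is a retraction $f$ of $e$ with $f=f^*\cdot c$. The algebra is **pushout-iterative** if every system has exactly one solution.

Complete iterativity allows new unknowns to be adjoined to $A$. A system may also impose identifications on $A$.

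**Theorem A.**

1. *If $\mathcal C$ and $\mathcal D$ have pushouts, then $G_\rho$ preserves pushout-iterativity, and every algebra presented over $\mathcal D$ is pushout-iterative.*
2. *Let $\mathcal C$ have pushouts and binary coproducts. An algebra is presented over some finitely cocomplete category if and only if it is pushout-iterative. Every such algebra is completely iterative.*
3. *For arbitrary $\mathcal C$, an algebra is presented over some category if and only if it is corecursive.*

Now let $\mathcal C=\mathbf{Set}$, with the axiom of choice. For an equivalence relation $R$ on $A$ with quotient map $q_R$, let $\Gamma R$ be the equivalence relation generated by
$$\{(a(u),a(v)) : u,v\in HA,\ Hq_R(u)=Hq_R(v)\}.$$
The operator $\Gamma$ is monotone, so there is a greatest $R$ with $R\subseteq\Gamma R$. We denote it by $\approx$. Following Capretta, Uustalu and Vene [CUV09], we call the algebra **antifounded** if $\approx$ is equality.

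**Theorem B.** *For every set functor $H$, the presented algebras are exactly as follows.*

| Condition on $\mathcal D$ | Algebras presented over some such $\mathcal D$ |
|---|---|
| none | corecursive |
| binary coproducts | completely iterative |
| coequalizers | corecursive and antifounded |
| pushouts (or all small colimits) | completely iterative and antifounded |

*The last class is that of the pushout-iterative algebras. No two of the four properties are equivalent.*

In particular, the conclusion of Theorem A(1) is strictly stronger than that of Theorem 0.

**Theorem C.** *Let $(A,a)$ be any algebra for a set functor $H$.*

1. *Every homomorphism from $A$ to an algebra presented over a category with coequalizers identifies $\approx$-related elements. This covers all Eilenberg–Moore presentations, and all logical presentations in which $\mathcal E$ has equalizers.*
2. *There is a homomorphism with kernel exactly $\approx$ into an algebra with a logical presentation, where $\mathcal E$ is a power of $\mathbf{Set}$. If $H$ is accessible, there is also one into an algebra with an Eilenberg–Moore presentation.*
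3. *If $H$ preserves inverse images, then $(A,a)$ has a Kleisli presentation if and only if it is completely iterative.*

**Theorem D**, stated in full in §5, addresses the monicity question. Under the hypotheses of [HJS], the Kleisli-to-Eilenberg–Moore map $\bar k$ over sets is injective if and only if one specified component of the extension law is injective. Under only the assumptions of [RJL], every component can be injective while $\bar k$ is a constant map on an infinite set.

In §6 we give direct presentations of graded semantics and of Bartels' coiteration scheme. Both were left open in [RJL, §9].

## 2. Proof of Theorem A

### Part 1

Let $(Z,b)$ be a pushout-iterative $L$-algebra, put $(A,a)=G_\rho(Z,b)$, and let $(e\colon A\to X,\ c)$ be a system.

Let $Y$ be the pushout of $Fe\colon FGZ\to FX$ and the counit $FGZ\to Z$. After transposition we have $j\colon Z\to Y$ and $u\colon X\to GY$ with $u\cdot e=Gj$, and the following universal property.

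> (U) Whenever $j'\colon Z\to Y'$ and $u'\colon X\to GY'$ satisfy $u'\cdot e=Gj'$, there is a unique $g\colon Y\to Y'$ with $g\cdot j=j'$ and $Gg\cdot u=u'$.

Taking $j'=\mathrm{id}$ shows that $g\mapsto Gg\cdot u$ is a bijection from the retractions of $j$ to the retractions of $e$.

Form $P_j$ in $\mathcal D$, for the algebra $(Z,b)$. We have
$$Gr_j\cdot\rho_Y\cdot Hu\cdot He=Gr_j\cdot\rho_Y\cdot HGj=G(r_j\cdot Lj)\cdot\rho_Z=G(i_j\cdot b)\cdot\rho_Z=Gi_j\cdot a .$$
So there is $p\colon P_e\to GP_j$ with $p\cdot r_e=Gr_j\cdot\rho_Y\cdot Hu$ and $p\cdot i_e=Gi_j$. Since $p\cdot c\cdot e=Gi_j$, property (U) gives $d\colon Y\to P_j$ with
$$d\cdot j=i_j,\qquad Gd\cdot u=p\cdot c .$$
Thus $(j,d)$ is a system for $(Z,b)$.

Let $g$ be a retraction of $j$, and put $f=Gg\cdot u$. Then $G(g^*)\cdot p\cdot i_e=\mathrm{id}$, and
$$G(g^*)\cdot p\cdot r_e=G(b\cdot Lg)\cdot\rho_Y\cdot Hu=Gb\cdot\rho_Z\cdot H(Gg\cdot u)=a\cdot Hf .$$
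Hence $G(g^*)\cdot p=f^*$. The retraction $g^*\cdot d$ of $j$ therefore corresponds to $G(g^*\cdot d)\cdot u=f^*\cdot c$. So $g$ solves $(j,d)$ if and only if $f$ solves $(e,c)$. This proves preservation.

Now let $b=\zeta^{-1}$ for a final coalgebra $(Z,\zeta)$. We may take $P_j=LY$, $r_j=\mathrm{id}$ and $i_j=Lj\cdot\zeta$. A system is then a coalgebra $(Y,d)$ together with a coalgebra morphism $j\colon Z\to Y$. A solution is a coalgebra morphism $g\colon Y\to Z$ with $g\cdot j=\mathrm{id}$. By finality there is exactly one. So $(Z,\zeta^{-1})$ is pushout-iterative, and hence so is its image under $G_\rho$. ∎

### Part 2

"Only if" is part 1. For the converse, define an endofunctor of the coslice category $A/\mathcal C$ by
$$L_a(X,e)=(P_e,i_e).$$
On a morphism $h\colon(X,e)\to(X',e')$ it is determined by $L_ah\cdot r_e=r_{e'}\cdot Hh$ and $L_ah\cdot i_e=i_{e'}$. This extends the next-time operator on quotients of [CUV09] to all maps out of $A$.

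The category $A/\mathcal C$ has pushouts and an initial object, so it is finitely cocomplete. The forgetful functor $U$ has the left adjoint $X\mapsto(A+X,\mathrm{inl})$. The maps $r_e$ form a step $r\colon HU\Rightarrow UL_a$.

The map $\zeta=i_{\mathrm{id}}$ is invertible, being a pushout of an identity. It makes $(A,\mathrm{id})$ an $L_a$-coalgebra, and $\zeta^{-1}\cdot r_{\mathrm{id}}=a$.

An $L_a$-coalgebra is exactly a system. A morphism $f\colon(X,e)\to(A,\mathrm{id})$ is exactly a retraction of $e$, and $\zeta^{-1}\cdot L_af=f^*$. Therefore:

> (∗) The solutions of a system are exactly its $L_a$-coalgebra morphisms to $((A,\mathrm{id}),\zeta)$.

If $(A,a)$ is pushout-iterative, this coalgebra is final, and it presents $(A,a)$.

For complete iterativity, let $d\colon W\to A+HW$. Put
$$e=\mathrm{inl}\colon A\to A+W,\qquad c=\big[\,i_e,\ [i_e,\ r_e\cdot H\mathrm{inr}]\cdot d\,\big].$$
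The retractions of $e$ are the maps $f=[\mathrm{id},g]$ with $g\colon W\to A$. For these,
$$f^*\cdot c=\big[\mathrm{id},\ [\mathrm{id},a\cdot Hg]\cdot d\big].$$
So solutions of $(e,c)$ correspond bijectively to solutions of $d$. ∎

### Part 3

We use the standard collage construction. Given $U\colon\mathcal K\to\mathcal C$, let $\mathcal C\star\mathcal K$ contain $\mathcal C$ and $\mathcal K$ as disjoint full subcategories, with no other objects. For $X\in\mathcal C$ and $Y\in\mathcal K$, a morphism $X\to Y$ is a morphism $X\to UY$ of $\mathcal C$, and there are no morphisms $Y\to X$. Composition is defined using $U$.

**Lemma 1.** *Let $M\colon\mathcal K\to\mathcal K$ have a final coalgebra $(Z,\zeta)$, and let $r\colon HU\Rightarrow UM$ be natural. If the algebra $(UZ,\,U\zeta^{-1}\cdot r_Z)$ is corecursive, then it is presented over $\mathcal C\star\mathcal K$.*

*Proof.* Let $G$ be the identity on $\mathcal C$ and $U$ on $\mathcal K$, and let it send a morphism $f\colon X\to Y$ between the two parts to $f\colon X\to UY$. By the definition of the hom-sets, the inclusion of $\mathcal C$ is left adjoint to $G$.

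Let $L$ be $H$ on $\mathcal C$ and $M$ on $\mathcal K$, and put $Lf=r_Y\cdot Hf$ for $f$ between the two parts. Naturality of $r$ makes $L$ a functor. Let $\rho$ be the identity on $\mathcal C$ and $r$ on $\mathcal K$. Its naturality at a morphism $f$ between the two parts is the definition of $Lf$.

An $L$-coalgebra is either an $M$-coalgebra or an $H$-coalgebra $(X,c)$. In the first case it has a unique morphism to $(Z,\zeta)$ by finality. In the second, such a morphism is a map $f\colon X\to UZ$ with $U\zeta\cdot f=r_Z\cdot Hf\cdot c$. There is exactly one by corecursiveness. So $(Z,\zeta)$ is a final $L$-coalgebra. ∎

Given a corecursive algebra $(A,a)$, apply the lemma with $\mathcal K$ the terminal category, $U$ picking out $A$, and $r=a$. The other direction of part 3 is Theorem 0. ∎

## 3. Proof of Theorem B

In this section $\mathcal C=\mathbf{Set}$, and $\ker$ denotes the kernel equivalence relation.

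**Lemma 2.** *For $e\colon A\to X$ with kernel $R$, we have $\ker He=\ker Hq_R$ and $\ker i_e=\Gamma R$.*

*Proof.* If $A$ is empty, then so is $HA$, and there is nothing to prove. Otherwise $e=m\cdot q_R$ with $m$ a split injection. Then $Hm$ is injective, which gives the first claim. By the construction of pushouts of sets, $\ker i_e$ is generated by the pairs $(a(u),a(v))$ with $He(u)=He(v)$. This gives the second. ∎

**Lemma 3.**

1. *An algebra is antifounded if and only if $e$ is injective in every system $(e,c)$.*
2. *It is completely iterative if and only if every system with injective $e$ has a unique solution.*
3. *It is pushout-iterative if and only if it is completely iterative and antifounded.*

*Proof.* (1) If $c\cdot e=i_e$, then $\ker e\subseteq\ker i_e=\Gamma(\ker e)$. Conversely, if $R\subseteq\Gamma R$, then $i_{q_R}$ factors through $q_R$, which gives a system with $e=q_R$.

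(2) "If" was shown in the proof of Theorem A(2), which used only $e=\mathrm{inl}$. Conversely, let $(e,c)$ be a system with $e$ injective. The map $[i_e,r_e]\colon A+HX\to P_e$ is surjective. So we can choose $\tilde c\colon X\to A+HX$ with
$$[i_e,r_e]\cdot\tilde c=c,\qquad \tilde c\cdot e=\mathrm{inl}.$$
By the second equation, every solution of $f=[\mathrm{id},a\cdot Hf]\cdot\tilde c$ is a retraction of $e$. By the first, every retraction $f$ satisfies $[\mathrm{id},a\cdot Hf]\cdot\tilde c=f^*\cdot c$. Hence $\tilde c$ and $(e,c)$ have the same solutions.

(3) A map with a retraction is injective, so this follows from (1) and (2). ∎

**Rows 1 and 4.** These follow from Theorem A and Lemma 3(3). Note that $A/\mathbf{Set}$ has all small colimits.

**Row 2.** Necessity is Theorem 0. Conversely, let $(A,a)$ be completely iterative, and let $\mathcal I$ be the full subcategory of $A/\mathbf{Set}$ on the injections. It contains $(A,\mathrm{id})$ and the free objects, and it is closed under coproducts. Since $\Gamma$ sends equality to equality, Lemma 2 shows that $\mathcal I$ is closed under $L_a$. By (∗) and Lemma 3(2), $(A,\mathrm{id})$ is a final coalgebra in $\mathcal I$. So $(A,a)$ is presented over $\mathcal I$.

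**Row 3, necessity.** Let $(A,a)=G_\rho(Z,\zeta^{-1})$, where $\mathcal D$ has coequalizers, and let $R\subseteq\Gamma R$. Let $j\colon Z\to Y$ be the coequalizer of the transposes $FR\rightrightarrows Z$ of the two projections. A morphism $g$ out of $Z$ then factors through $j$ exactly when $R\subseteq\ker Gg$. In particular, $Gj$ factors through $q_R$.

The equation
$$G(Lj\cdot\zeta)\cdot a=GLj\cdot\rho_Z=\rho_Y\cdot HGj$$
now gives $R\subseteq\Gamma R\subseteq\ker G(Lj\cdot\zeta)$. Hence $Lj\cdot\zeta=d\cdot j$ for some $d\colon Y\to LY$. So $j$ is a coalgebra morphism out of the final coalgebra, and is therefore split monic. Then $Gj$ is injective and $R$ is equality.

**Row 3, sufficiency.** Let $(A,a)$ be corecursive and antifounded, and let $\mathcal K$ be the full subcategory of $A/\mathbf{Set}$ on the surjections. Set functors and pushouts preserve surjections, so $\mathcal K$ is closed under $L_a$.

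By Lemma 3(1), every system $(e,c)$ in $\mathcal K$ has $e$ bijective. The only retraction $f=e^{-1}$ is a solution, because $f^*\cdot c\cdot e=f^*\cdot i_e=\mathrm{id}$. Thus $(A,\mathrm{id})$ is a final coalgebra in $\mathcal K$, and Lemma 1 presents $(A,a)$ over $\mathbf{Set}\star\mathcal K$.

It remains to check that this category has coequalizers.

- Parallel morphisms in $\mathcal K$ are equal.
- Coequalizers in $\mathbf{Set}$ are preserved by the inclusion, which is a left adjoint.
- For $f,g\colon W\to(X,e)$ with $W$ a set, let $q\colon X\to Q$ be their coequalizer in $\mathbf{Set}$. Every morphism out of $(X,e)$ lies in $\mathcal K$. So $q\colon(X,e)\to(Q,q\cdot e)$ is their coequalizer in the collage.

**The four properties are distinct.** It suffices to show that rows 2 and 3 are incomparable.

**Example 4.** Let $HX=\{0,1\}\times X$, $A=[0,1]$ and $a(b,x)=(b+x)/2$.

For $c\colon X\to A+HX$, the map $f\mapsto[\mathrm{id},a\cdot Hf]\cdot c$ is a $\tfrac12$-contraction of $[0,1]^X$ in the supremum metric. By Banach's theorem the algebra is completely iterative, as in [Mil].

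The relation $\Gamma(A\times A)$ relates all points of $[0,\frac12]$, and all points of $[\frac12,1]$. By transitivity it is $A\times A$. So $\approx$ is the total relation, and the algebra is not antifounded.

**Example 5.** Let $HX=X\times X$, let $A$ be the set of finite subsets of $\mathbb N$, and let $a(x,y)=\{n+1:n\in x\cup y\}$.

By induction on $n$, no value of a coalgebra-to-algebra morphism contains a number below $n$. So the constant map to $\emptyset$ is the only such morphism, and $A$ is corecursive.

Let $E_n$ relate the sets that agree below $n$. Then $\Gamma E_n\subseteq E_{n+1}$. By induction, $\approx$ is contained in every $E_n$, so $A$ is antifounded.

The equations $x=a(y,x)$, $y=\{0\}$ force $x$ to be infinite. So $A$ is not completely iterative.

This completes the proof of Theorem B. ∎

Freyd [Fre] describes the algebra of Example 4 through a final coalgebra on sets with two *distinct* base points. That category lacks coequalizers. Theorem B shows that every category over which this algebra is presented must lack them.

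## 4. The three approaches to trace semantics

### 4.1 Triangular algebras

Let $\mathcal C$ be locally small with products, and let $\gamma$ be an ordinal. Suppose we are given objects $\Omega_\alpha$ and morphisms
$$t_\alpha\colon H\Big(\prod_{\beta<\alpha}\Omega_\beta\Big)\to\Omega_\alpha\qquad(\alpha<\gamma).$$
The associated *triangular algebra* has carrier $\prod_{\alpha<\gamma}\Omega_\alpha$. The $\alpha$-th component of its structure map is $t_\alpha\cdot H\langle\mathrm{pr}_\beta\rangle_{\beta<\alpha}$. This is a variant of the well-founded contractivity used in [DM].

**Lemma 6.** *Every triangular algebra has a logical presentation in which $\mathcal E=\mathbf{Set}^\gamma$ is the category of $\gamma$-indexed families of sets.*

*Proof.* Put
$$GY=\prod_\alpha\Omega_\alpha^{Y_\alpha},\qquad (FX)_\alpha=\mathcal C(X,\Omega_\alpha),\qquad (LY)_\alpha=\prod_{\beta<\alpha}Y_\beta .$$
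Then $\mathcal C(X,GY)\cong\mathcal E(Y,FX)$ naturally, which gives the adjunction.

The family $1$ of singletons satisfies $L1\cong1$. An algebra morphism from it to $y\colon LY\to Y$ is a family of elements with $\varphi_\alpha=y_\alpha((\varphi_\beta)_{\beta<\alpha})$. There is exactly one by transfinite recursion. So $1$ is the initial $L$-algebra in $\mathcal E$.

Define $\rho_Y\colon HGY\to GLY$ by letting its component at $(\alpha,(y_\beta)_{\beta<\alpha})$ be $t_\alpha\cdot H\langle\mathrm{pr}_{\beta,y_\beta}\rangle_{\beta<\alpha}$. This is natural in $Y$. At $Y=1$ it is the triangular algebra. ∎

### 4.2 Proof of Theorem C

**Lemma 7.** *If $h\colon(A,a)\to(A',a')$ is a homomorphism and $A'$ is antifounded, then ${\approx}\subseteq\ker h$.*

*Proof.* Let $R\subseteq\Gamma R$, and let $R'$ be the equivalence relation on $A'$ generated by $(h\times h)(R)$. Then $q_{R'}\cdot h$ factors through $q_R$. So whenever $Hq_R(u)=Hq_R(v)$, the pair
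$$(h(a(u)),h(a(v)))=(a'(Hh(u)),a'(Hh(v)))$$
lies in $\Gamma R'$. Thus $h\times h$ maps $\Gamma R$, and hence $R$, into $\Gamma R'$. It follows that $R'\subseteq\Gamma R'$, so $R'$ is equality. ∎

**Part 1** follows from Lemma 7 and row 3 of Theorem B. Every Eilenberg–Moore category over $\mathbf{Set}$ is cocomplete [Lin].

**Part 2, logical case.** If $A$ is empty, map it to the one-element triangular algebra. Otherwise, define by transfinite recursion
$$R_\alpha=\Gamma\Big(\bigcap_{\beta<\alpha}R_\beta\Big),$$
where the empty intersection is $A\times A$. The sequence decreases, so $R_\gamma=R_{\gamma+1}=\Gamma R_\gamma$ for some $\gamma$. Let $q_\alpha\colon A\to\Omega_\alpha=A/R_\alpha$ be the quotient maps.

By Lemma 2 and the definition of $R_\alpha$, the map $q_\alpha\cdot a$ is constant on the fibres of $H\langle q_\beta\rangle_{\beta<\alpha}$. Since $\Omega_\alpha$ is nonempty, there is $t_\alpha$ with
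$$t_\alpha\cdot H\langle q_\beta\rangle_{\beta<\alpha}=q_\alpha\cdot a .$$
So $\langle q_\alpha\rangle_{\alpha\le\gamma}$ is a homomorphism into a triangular algebra, to which Lemma 6 applies. Its kernel $R_\gamma$ is a fixed point of $\Gamma$, and hence is contained in $\approx$. Part 1 gives equality.

**Part 2, Eilenberg–Moore case.** Let $T=A+(-)$ be the exception monad, so that $\mathrm{EM}(T)=A/\mathbf{Set}$. Define a set functor by
$$BX=\coprod_{e\colon A\to X}P_e,\qquad Bf\cdot\mathrm{in}_e=\mathrm{in}_{f\cdot e}\cdot L_af .$$
It is the pushout of the functors $X^A\times HX\leftarrow X^A\times HA\to X^A\times A$. So it is accessible when $H$ is, and it then has a final coalgebra [Barr].

The formula $\bar B(X,e)=(BX,\ \mathrm{in}_e\cdot i_e)$ defines a lifting of $B$. The maps
$$\rho_{(X,e)}=\mathrm{in}_e\cdot r_e$$
form a step $HU\Rightarrow U\bar B$.

Let $((\Theta,h),\zeta)$ be the final $\bar B$-coalgebra, where $h\colon A\to\Theta$. Since $\zeta$ is a morphism under $A$, we have $\zeta\cdot h=\mathrm{in}_h\cdot i_h$. Therefore
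$$\zeta\cdot h\cdot a=\mathrm{in}_h\cdot r_h\cdot Hh=\rho_{(\Theta,h)}\cdot Hh,$$
so $h$ is a homomorphism into the presented algebra. Moreover $\ker h=\ker i_h=\Gamma(\ker h)$ by Lemma 2. As before, $\ker h={\approx}$.

**Part 3.** Kleisli categories over $\mathbf{Set}$ have coproducts, so necessity is Theorem 0.

Conversely, let $(A,a)$ be completely iterative, and again let $T=A+(-)$. Identify $\mathrm{Kl}(T)$ with the full subcategory of $A/\mathbf{Set}$ on the objects $(A+X,\mathrm{inl})$. Its inclusion into the category $\mathcal I$ of §3 is an equivalence. Put
$$SX=H(A+X)\setminus H\mathrm{inl}\,[HA].$$
The inverse image of $A$ under any map $A+f$ is $A$, and $H$ preserves inverse images. Hence $S$ is a subfunctor of $H(A+-)$.

Since $H\mathrm{inl}$ is injective, the map
$$[\,i_{\mathrm{inl}},\ r_{\mathrm{inl}}|_{SX}\,]\colon A+SX\to P_{\mathrm{inl}}\tag{1}$$
is a bijection under $A$. It is natural with respect to functions $X\to X'$. Transporting $L_a$ and $r$ along (1) gives an extension of $S$ to $\mathrm{Kl}(T)$ and a step.

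By the proof of row 2, the final coalgebra is the object $\emptyset$ of $\mathrm{Kl}(T)$ with its only coalgebra structure, and it presents $(A,a)$. Since $S\emptyset=\emptyset$, this is the inverse of the initial $S$-algebra. ∎

**Corollary 8.** *Let $HX=\{0,1\}\times X$. Some Kleisli presentation assigns to each binary stream the real number it expands. In contrast, if a presentation over a category with coequalizers gives $0111\cdots$ and $1000\cdots$ the same value, then it gives all streams the same value.*

*Proof.* The first claim is Theorem C(3) applied to Example 4.

For the second, the coalgebra-to-algebra morphism $\{0,1\}^\omega\to(A',a')$ is a homomorphism for the prefixing operations. Its image $I$ is a subalgebra with $I=a'(0,I)\cup a'(1,I)$. These two sets meet by hypothesis, so $\approx$ is total on $I$. Theorem C(1), applied to the inclusion of $I$, shows that $I$ is a singleton. ∎

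## 5. When is the comparison map monic?

### 5.1 Setting and statement

We recall the setting of [RJL, §7.2], writing $S$ for their functor $A$ and $\mathcal D$ for their $\mathbf D^{\mathrm{op}}$.

On the Kleisli side we have a monad $(T,\eta,\mu)$ on $\mathcal C$, a Kleisli law $\lambda\colon ST\Rightarrow TS$, and an initial algebra $\beta\colon S\Psi\to\Psi$ whose inverse is final in $\mathrm{Kl}(T)$. For $g\colon W\to TX$, put
$$\bar Sg=\lambda_X\cdot Sg,\qquad Vg=\mu_X\cdot Tg .$$

On the other side we have a step $\delta\colon SG\Rightarrow GL$, a final $L$-coalgebra $(Z,\zeta)$, and a natural transformation $\tau\colon TG\Rightarrow G$ whose components are Eilenberg–Moore algebras. These satisfy
$$\tau L\cdot T\delta\cdot\lambda G=\delta\cdot S\tau.\tag{2}$$

For $f\colon X\to GY$, write
$$f^\#=\tau_Y\cdot Tf\colon TX\to GY,\qquad f^+=\delta_Y\cdot Sf\colon SX\to GLY .$$
Let $k\colon\Psi\to GZ$ be the unique map with $G\zeta\cdot k\cdot\beta=k^+$. The comparison map is $\bar k=k^\#\colon T\Psi\to GZ$. By [RJL] it sends Kleisli traces to the traces in $GZ$. So when it is monic, the two trace equivalences coincide.

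The *Eilenberg–Moore case* [RJL, §7.3] is the case where $\mathcal D=\mathrm{EM}(T)$, $G$ is forgetful, $L$ lifts a functor $B$, and $\tau$ is given by the algebra structures. The *extension law* is then the mate of $\delta$, namely
$$\mathfrak e_X=(\eta_X^+)^\#\colon TSX\to BTX .$$

Assume that $\mathcal C$ has an initial object $0$, and put $X_n=S^n0$. We use the following hypothesis, which concerns only the Kleisli side.

> **(P)** The object $T0$ is terminal, and the maps $V\pi_n\colon T\Psi\to TX_n$ are jointly monic. Here $\pi_0\colon\Psi\to T0$ is the unique map, and $\pi_{n+1}=\bar S\pi_n\cdot\beta^{-1}$.

Lemma 9 below shows that (P) holds under the standard hypotheses of [HJS].

**Theorem D.**

1. *In the Eilenberg–Moore case, assume (P), and assume that $\mathcal C=\mathbf{Set}$ or that $B$ preserves monomorphisms. Then $\bar k$ is monic if and only if $\mathfrak e_\Psi$ is monic.*
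2. *In the general case, assume (P) and let $\mathcal D$ have a terminal object. If $(f^+)^\#$ is monic whenever $f^\#$ is, then $\bar k$ is monic.*
3. *Hypothesis (P) cannot be omitted. There is an instance of the Eilenberg–Moore case over $\mathbf{Set}$ in which every $\mathfrak e_X$ is injective, $T\Psi\cong[0,1]$, and $\bar k$ is constant.*

The condition in part 2 is modelled on the depth-one separation condition of Dorsch, Milius and Schröder [DMS], whose relevance was suggested in [RJL, §9]. For related expressiveness results see [KK, FSW].

### 5.2 Proof

Define $s_n\colon X_n\to\Psi$ by letting $s_0$ be the unique map and putting $s_{n+1}=\beta\cdot Ss_n$. Using $\lambda\cdot S\eta=\eta S$, induction gives
$$\pi_n\cdot s_n=\eta_{X_n}.\tag{3}$$

For $f\colon X\to GY$, $h\colon Y\to Y'$ and $g\colon W\to TX$, we have
$$(Gh\cdot f)^\#=Gh\cdot f^\#,\qquad (Gh\cdot f)^+=GLh\cdot f^+,\tag{4}$$
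$$(f^\#\cdot g)^\#=f^\#\cdot Vg,\qquad (f^\#\cdot g)^+=(f^+)^\#\cdot\bar Sg.\tag{5}$$
The equations (4) follow from naturality, and the first equation of (5) from the multiplication law for $\tau_Y$. For the second, (2) and naturality of $\lambda$ give
$$\delta_Y\cdot S\tau_Y\cdot STf\cdot Sg=\tau_{LY}\cdot T\delta_Y\cdot\lambda_{GY}\cdot STf\cdot Sg=\tau_{LY}\cdot T(\delta_Y\cdot Sf)\cdot\lambda_X\cdot Sg .$$

In parts 1 and 2, $\mathcal D$ has a terminal object $1$. In part 1 it is lifted from the terminal object $T0$ of $\mathcal C$. Let $f_0\colon0\to G1$ and $z_0\colon Z\to1$ be the unique maps, and put
$$f_{n+1}=f_n^+\colon X_{n+1}\to GL^{n+1}1,\qquad z_{n+1}=Lz_n\cdot\zeta .$$

We claim that $Gz_n\cdot k=f_n^\#\cdot\pi_n$. For $n=0$ this holds because $G1$ is terminal. The inductive step is
$$Gz_{n+1}\cdot k\cdot\beta=GLz_n\cdot k^+=(Gz_n\cdot k)^+=(f_n^\#\cdot\pi_n)^+=f_{n+1}^\#\cdot\bar S\pi_n=f_{n+1}^\#\cdot\pi_{n+1}\cdot\beta .$$
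Applying $(-)^\#$ gives
$$Gz_n\cdot\bar k=f_n^\#\cdot V\pi_n .$$
By (P), **$\bar k$ is therefore monic as soon as every $f_n^\#$ is monic.** The map $f_0^\#$ is monic because $T0$ is terminal. Part 2 follows by induction.

**Part 1.** Here $f^\#$ is a morphism of $\mathrm{EM}(T)$, and $f=f^\#\cdot\eta_X$. So (4) gives
$$(f^+)^\#=B(f^\#)\cdot\mathfrak e_X.\tag{6}$$
Taking $f=k$ yields $\zeta\cdot\bar k\cdot T\beta=B\bar k\cdot\mathfrak e_\Psi$. Hence if $\bar k$ is monic, so is $\mathfrak e_\Psi$.

Conversely, let $\mathfrak e_\Psi$ be monic. By (3), $V\bar S\pi_n$ is a left inverse of $TSs_n$. The naturality equation
$$BTs_n\cdot\mathfrak e_{X_n}=\mathfrak e_\Psi\cdot TSs_n$$
then shows that every $\mathfrak e_{X_n}$ is monic.

By (6), $f_{n+1}^\#=B(f_n^\#)\cdot\mathfrak e_{X_n}$. If $f_n^\#$ is monic, then so is $B(f_n^\#)$. Over $\mathbf{Set}$ this needs no assumption on $B$: the set $TX_n$ is nonempty because $T0$ is, so the injection $f_n^\#$ splits. By induction every $f_n^\#$ is monic, and hence so is $\bar k$.

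**Part 3.** Take $H$ and $(A,a)$ from Example 4, and let $T=A+(-)$. The proof of Theorem C(3) supplies Kleisli data with $S\cong H$ and $\Psi=\emptyset$, where
$$\lambda(b,\mathrm{inl}\,t)=\mathrm{inl}\,a(b,t),\qquad\lambda(b,\mathrm{inr}\,x)=\mathrm{inr}(b,x).$$
Take $B$, $\bar B$ and $\delta_{(X,e)}=\mathrm{in}_e\cdot r_e$ from the proof of Theorem C(2).

We check (2) at $(X,e)$. On $(b,\mathrm{inr}\,x)$, both sides give $\mathrm{in}_e(r_e(b,x))$. On $(b,\mathrm{inl}\,t)$, they give $\mathrm{in}_e(i_e(a(b,t)))$ and $\mathrm{in}_e(r_e(b,e(t)))$. These agree by the pushout equation.

The map $\mathfrak e_X$ is the bijection (1) followed by the coproduct injection $\mathrm{in}_{\mathrm{inl}}$, so it is injective. Finally, $\bar k\colon A+\emptyset\to\Theta$ is the map $h$ from the proof of Theorem C(2). Its kernel is $\approx$, which is total by Example 4. ∎

### 5.3 The hypothesis (P)

The next lemma is part of the limit–colimit argument of Hasuo, Jacobs and Sokolova [HJS]. We include a proof for completeness. Write $\bullet$ for Kleisli composition and $J\colon\mathcal C\to\mathrm{Kl}(T)$ for the left adjoint.

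**Lemma 9.** *Hypothesis (P) holds under the following conditions:*

- *the hom-sets of $\mathrm{Kl}(T)$ are $\omega$-cpos with least elements;*
- *composition is continuous and satisfies $\bot\bullet g=\bot$;*
- *$\bar S$ is monotone on hom-sets;*
- *$(s_n)$ is a colimit of the initial $\omega$-chain of $S$.*

*Proof.* The object $0$ is initial in $\mathrm{Kl}(T)$, so its identity is $\bot$. Hence $\bot$ is the only Kleisli map from any object to $0$. This says that $T0$ is terminal.

Put $p_n=Js_n\bullet\pi_n$. Then $p_0=\bot$ and $p_{n+1}=J\beta\bullet\bar Sp_n\bullet J\beta^{-1}$, so the $p_n$ increase. For $m\le n$, the map $s_m$ factors through $s_n$, so (3) gives $p_n\bullet Js_m=Js_m$.

The maps $Js_m$ are jointly epic because $J$ preserves colimits. Hence $\bigsqcup_n p_n=\mathrm{id}$. By continuity, the $\pi_n$ are jointly monic in $\mathrm{Kl}(T)$. Since $\pi_n\bullet g=V\pi_n\cdot g$, this is (P). ∎

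## 6. Graded semantics and Bartels' scheme

### 6.1 Graded semantics

A *graded semantics* [MPS, DMS] consists of a graded monad $(M_n,\eta,\mu^{m,n})$ and a natural transformation $\theta\colon H\Rightarrow M_1$. It assigns to a coalgebra $c\colon X\to HX$ the maps $c_n\colon X\to M_n1$ given by
$$c_0=\eta_1\cdot{!},\qquad c_{n+1}=\mu^{1,n}_1\cdot M_1c_n\cdot\theta_X\cdot c .$$
For depth-one graded monads, a determinization construction is given in [FMS]. The following result needs no depth restriction.

**Proposition 10.** *Let $\mathcal C$ be locally small with products. For every graded semantics there is a logically presented algebra on $\prod_nM_n1$ whose trace map from $(X,c)$ is $\langle c_n\rangle_n$.*

*Proof.* Apply Lemma 6 with $\gamma=\omega$, $\Omega_n=M_n1$ and
$$t_0=\eta_1\cdot{!},\qquad t_{n+1}=\mu^{1,n}_1\cdot\theta_{M_n1}\cdot H\mathrm{pr}_n .$$
By naturality of $\theta$, the components of the coalgebra-to-algebra equation are the defining equations of the $c_n$. ∎

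Since $(\mathbf{Set}^\omega)^{\mathrm{op}}$ has coequalizers, the negative half of Corollary 8 also applies to every graded semantics over $\mathbf{Set}$.

### 6.2 Bartels' scheme

Let $\mathcal C$ have countable coproducts. Let $S$ and $B$ be endofunctors, $\kappa\colon SB\Rightarrow BS$ a natural transformation, and $(\Theta,\zeta)$ a final $B$-coalgebra. Define $s\colon S\Theta\to\Theta$ by $\zeta\cdot s=Bs\cdot\kappa\cdot S\zeta$.

Bartels [Bart] proved that the $BS$-algebra $\zeta^{-1}\cdot Bs$ is corecursive. Theorem A(3) therefore gives it a presentation. The following direct presentation does not use his theorem, and so derives it from Theorem 0.

**Proposition 11.** *The algebra $\zeta^{-1}\cdot Bs$ is presented over the category of sequences $(Y_n,\ y_n\colon SY_n\to Y_{n+1})_{n\in\mathbb N}$, whose morphisms are the families $(f_n)$ with $f_{n+1}\cdot y_n=y'_n\cdot Sf_n$.*

*Proof.* The functor $GY=Y_0$ has the left adjoint $X\mapsto(S^nX,\mathrm{id})_n$. Put $(LY)_n=BY_{n+1}$, with structure maps $By_{n+1}\cdot\kappa$, and put $\rho_Y=By_0$. The constant sequence $(\Theta,s)$ is an $L$-coalgebra via $\zeta$. It suffices to show that it is final.

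Finality of $\Theta$, applied to $\coprod_nW_n$, shows that any family $d_n\colon W_n\to BW_{n+1}$ has a unique solution, meaning a family $g_n\colon W_n\to\Theta$ with $\zeta\cdot g_n=Bg_{n+1}\cdot d_n$.

Let $c\colon Y\to LY$ be a coalgebra, and let $(f_n)$ be the solution of $(c_n)$. We must check that $(f_n)$ is a morphism of sequences. Since $c$ is one, we have
$$\zeta\cdot(f_{n+1}\cdot y_n)=B(f_{n+2}\cdot y_{n+1})\cdot\kappa\cdot Sc_n .$$
By the definition of $s$ and naturality of $\kappa$, we also have
$$\zeta\cdot(s\cdot Sf_n)=B(s\cdot Sf_{n+1})\cdot\kappa\cdot Sc_n .$$
Both families solve $(\kappa\cdot Sc_n)_n$. Hence $f_{n+1}\cdot y_n=s\cdot Sf_n$. ∎

## 7. Scope

Theorem A holds over general base categories, while Theorems B and C are proved only over $\mathbf{Set}$. The criterion of Theorem D is necessary and sufficient for the Eilenberg–Moore comparison. For the logical comparison, only sufficiency is claimed.
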